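\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{noname}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\oG}{\overline{G}}
\newcommand{\la}{\lambda}

\begin{document}
\title{A Milnor-Moore Type Theorem at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

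\begin{abstract}
We describe the connected braided bialgebras with $\la$-cocommutative infinitesimal comultiplication, over every field and for every $\la\neq0,1$. With a single exception, of dimension two, such a bialgebra is a cocentral extension of a cocommutative bialgebra with involutive braiding by the Nichols algebra of its primitive part. This removes both the hypothesis on the characteristic and the regularity of $\la$ from a theorem of Ardizzoni, Menini and \c{S}tefan. In characteristic zero the quotient is an enveloping algebra, and we give a complete set of invariants when $\la$ has order at least four.
\end{abstract}
\maketitle

\section*{Introduction}

Over a field of characteristic zero, the Milnor-Moore Theorem \cite{MM} recovers a connected cocommutative bialgebra from the Lie algebra of its primitive elements. Kharchenko \cite{Kh} extended it to braided bialgebras with involutive braiding, using the generalized Lie algebras of Gurevich \cite{Gu}.

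Ardizzoni, Menini and \c{S}tefan considered a connected braided bialgebra $A$ whose infinitesimal comultiplication is $\la$-cocommutative, where $\la\neq0,1$. They proved that $A$ is the braided symmetric algebra of $P(A)$, provided that $\chr K\neq2$ and that $\la$ is regular, which for $\la\neq1$ means not a root of unity \cite[Theorem 5.5]{AMS}. Regularity is also assumed in the later treatment of Hecke-type braidings in \cite[\S8]{Ar1}. The theorems of Ardizzoni \cite{Ar2} and Westerland \cite{We} allow other braidings. They concern primitively generated bialgebras and present them as enveloping algebras of a general kind, without deciding which brackets exist. Criteria for the triviality of such brackets were found by Angiono, Kochetov and Mastnak \cite{AKM}; see also \cite{Me}.

At a root of unity $A$ need not be primitively generated, as quantum divided powers show. It need not even be isomorphic to its associated graded bialgebra (Example \ref{ex:line}). A model for the correct statement is Lusztig's quantum Frobenius map \cite{Lu}. For the divided power algebras attached to finite dimensional Nichols algebras of diagonal type, its analogue was constructed in \cite{AAR}. We show that infinitesimal cocommutativity alone forces such a structure.

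Our main result is Theorem \ref{te:MM}. Let $K$ be any field, let $\la\neq0,1$, and let $A$ be as above, with $V=P(A)$. Unless $\chr K=2$ and $A=K[x]/(x^2+x)$,
\begin{itemize}
\item $V$ generates in $A$ the Nichols algebra $B(V)$;
\item $H=A/VA$ is a cocommutative braided bialgebra with involutive braiding, and $B(V)\to A\to H$ is a cocentral extension;
\item $H=K$ if $\la$ is not a root of unity, and $H$ is the enveloping algebra of a generalized Lie algebra if $\chr K=0$.
\end{itemize}
The first assertion needs no cocommutativity, but only that $V$ be of Hecke-type (Theorem \ref{te:rigid}). We never assume that $V$ is finite dimensional or has a dual.

In the last section $\chr K=0$ and $\la$ has finite order $\ell$. We construct a family of bialgebras $A(W,\chi)$ and prove that it contains all the $\mathbb Z/\ell$-graded examples. For $\ell\geq4$ we show, with no grading assumed, that $A$ is determined by a triple $(W,\chi,\nu)$, and that the triples with $\nu=0$ correspond to the $A(W,\chi)$. One always has $\nu=0$ for the multiparameter braidings of $GL(m|n)$ with $(m,n)\neq(1,2)$, so for these the list is complete. We do not decide which $\nu\neq0$ occur. For $\ell=2,3$ without a grading, and in positive characteristic, we obtain the structure theorem but not a list.

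The idea of killing a bracket by means of its compatibility with the braiding comes from \cite[\S\S3--4]{AMS} and \cite{AKM}. Here we apply it, through the double braiding, to the relations of $B(V)$ and to the obstructions to normality and cocentrality.

\section{Braided bialgebras}

We first fix the notation. Throughout, $K$ is a field, $\la\in K\setminus\{0,1\}$, and $\ell\in\{2,3,\dots,\infty\}$ is the multiplicative order of $\la$.

\begin{noname}
Braided bialgebras $(A,\nabla,1,\Delta,\varepsilon,\cc)$ are meant in the sense of \cite{Ta}, with bijective braiding (see Remark \ref{re:bij}). A subspace $X$ is \emph{categorical} if $\cc(X\ot A)=A\ot X$ and $\cc(A\ot X)=X\ot A$. We write $\cc_i$ for the braiding acting on the factors $i,i+1$. We put $A^+=\Ker\varepsilon$ and
\[
\oD(a)=\Delta(a)-a\ot1-1\ot a,\qquad [a,b]=\nabla(\Id-\cc)(a\ot b).
\]
The space $P(A)=\Ker\oD$ is categorical, and
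\begin{equation}\label{eq:prim}
\oD\,\nabla=\Id+\cc\quad\text{on }P(A)\ot P(A).
\end{equation}
If $A$ is connected, the terms $A_n$ of its coradical filtration are categorical, and $\gr A$ is a graded braided bialgebra with primitive part $\gr^1A=P(A)$; see \cite[\S\S1, 5]{AMS}. A coalgebra map defined on a connected coalgebra is injective as soon as it is injective on the primitive elements \cite[Lemma 5.3.3]{Mo}.
\end{noname}

\begin{noname}
The shuffle algebra of a braided vector space $(V,\cc)$ is $\Sh(V)=\bigoplus_nV^{\ot n}$. Its comultiplication is deconcatenation, and $\nabla^{a,b}$ is the sum of the positive braids that lift the $(a,b)$-shuffles \cite{Ro}. The subalgebra generated by $V$ is the Nichols algebra $B=B(V)=\bigoplus B^n$. It is the only graded braided bialgebra generated by its degree one component $V$ and having $V$ as primitive part. If $A$ is connected and $V=P(A)$, iterated comultiplication embeds $\gr A$ in $\Sh(V)$ as a graded braided subbialgebra. We treat this embedding as an inclusion.
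\end{noname}

\begin{definition}[\cite{AMS}]
The braiding of $V$ is of \emph{Hecke-type of mark $\la$} if $(\cc+\Id)(\cc-\la\Id)=0$. In this case the \emph{symmetric algebra} $S(V)$ is the quotient of the braided bialgebra $T(V)$ by the ideal generated by the image of $\cc-\la\Id$. A connected braided bialgebra $A$ is \emph{infinitesimally $\la$-cocommutative} if $\cc^{1,1}\Delta^{1,1}=\la\Delta^{1,1}$ in $\gr A$.
\end{definition}

If $A$ is infinitesimally $\la$-cocommutative, then $P(A)$ is of Hecke-type of mark $\la$, because $\Id+\cc=\Delta^{1,1}\nabla^{1,1}$ in $\gr A$. From now on $V\neq0$ is of Hecke-type of mark $\la$. On $V\ot V$ we have
\begin{equation}\label{eq:hecke}
\cc-\la\cc^{-1}=(\la-1)\Id,\qquad \cc^2-\Id=(\la-1)(\cc+\Id).
\end{equation}

\begin{remark}\label{re:bij}
Braidings are not required to be bijective in \cite{AMS}, but this is automatic when $A$ is connected and $P(A)=V$. Indeed, $\cc^{b,a}\cc^{a,b}$ is an invertible element of the image of a Hecke algebra, which is finite dimensional. So it is bijective on the stable subspace $\gr^aA\ot\gr^bA$ of $V^{\ot(a+b)}$, and the claim follows by filtration.
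\end{remark}

\section{Transparent objects}

This section collects the vanishing results on which the later proofs rest.

\begin{definition}
An \emph{object} is a vector space $X$ with bijections $\cc_{X,V}:X\ot V\to V\ot X$ and $\cc_{V,X}:V\ot X\to X\ot V$. A \emph{morphism} is a linear map commuting with both. The \emph{monodromy} of $X$ is $M_X=\cc_{V,X}\cc_{X,V}$, and $X$ is \emph{transparent} if $M_X=\Id$.
\end{definition}

The spaces $K$ and $V$ are objects. Tensor products, subobjects and quotients are formed in the usual way, and they preserve transparency. If $V=P(A)$, then $A$ and its categorical subspaces are objects, and $\nabla,\Delta,\varepsilon,\cc$ are morphisms.

\begin{lemma}\label{le:leg}
Suppose that $(\cc+\Id)(v\ot V)=0$ for some $0\neq v\in V$, or that $(\varphi\ot V)(\cc+\Id)=0$ for some $0\neq\varphi\in V^*$. Then $\cc=-\Id$.
\end{lemma}

\begin{proof}
In the first case, for $z\in V\ot V$, we have $\cc_1\cc_2\cc_1(v\ot z)=v\ot\cc(z)$ and $\cc_2\cc_1\cc_2(v\ot z)=-v\ot\cc^2(z)$. Hence $\cc=-\cc^2$. In the second case, composing the braid equation with $\varphi\ot V\ot V$ gives the same equality.
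\end{proof}

\begin{proposition}\label{pr:hom}
Let $Y,Y'$ be transparent objects.

a) Every morphism $f:Y\ot V\to V$ equals $\chi\ot V$ for a morphism $\chi:Y\to K$.

b) Assume that $\cc\neq-\Id$, or that $\chr K\neq2$ and $Y,Y'$ are subobjects of even tensor powers of $V$. Then all morphisms $Y\ot V\to Y'$ and $Y'\to Y\ot V$ vanish. In particular, so do all morphisms $Y'\to V$.
\end{proposition}

\begin{proof}
a) Since $\cc_{V,Y}^{-1}=\cc_{Y,V}$, the two conditions on $f$ read
\[
\cc^{\pm1}(f\ot V)=(V\ot f)(\cc_{Y,V}\ot V)(Y\ot\cc^{\pm1}).
\]
By \eqref{eq:hecke} they give $f\ot V=(V\ot f)(\cc_{Y,V}\ot V)$, that is,
\[
f\cc_{V,Y}(v\ot y)\ot w=v\ot f(y\ot w).
\]
Fixing $v\neq0$, we see that $f(y\ot w)=\chi(y)w$ for a linear form $\chi$. The same equality then gives $(\chi\ot V)\cc_{V,Y}=V\ot\chi$. As $Y$ is transparent, $\chi$ is a morphism.

b) Let $\cc\neq-\Id$. We have $M_{Y\ot V}-\Id=(\la-1)\,Y\ot(\cc+\Id)$. For a morphism $f:Y\ot V\to Y'$, it follows that each form $\varphi=\psi f(y\ot-)$, with $\psi\in Y'^*$ and $y\in Y$, satisfies $(\varphi\ot V)(\cc+\Id)=0$. For $f:Y'\to Y\ot V$, each vector $v=(\psi\ot V)f(y')$, with $\psi\in Y^*$, satisfies $(\cc+\Id)(v\ot V)=0$. In both cases $f=0$ by Lemma \ref{le:leg}.

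Now let $\cc=-\Id$ and $\chr K\neq2$. A subobject $X$ of $V^{\ot a}$ satisfies $X\ot V^{\ot a}=V^{\ot a}\ot X$, so it is $0$ or $V^{\ot a}$. It remains to consider a morphism $f:V^{\ot a}\to V^{\ot b}$ with $a-b$ odd. Then $f\ot V=-V\ot f$. Take $v\neq0$ and put $t=f(v^{\ot a})$, so that $t\ot v=-v\ot t$. Iterating gives $t\ot v^{\ot b}=\pm v^{\ot b}\ot t$. Thus $t\in Kv^{\ot b}$, and therefore $2t=0$. Finally $f(u)\ot v^{\ot a}=\pm u\ot t=0$ for every $u$.
\end{proof}

\begin{proposition}\label{pr:R}
Let $\cc\neq-\Id$ and $R=\Ker(\cc+\Id)\subseteq V\ot V$. Then:

a) $(M_R-\Id)(M_R-\la^3\Id)=0$.

b) Every morphism $\mathfrak b:R\to V$ is zero.

c) If $\la^3\neq1$, then $R$ has no nonzero transparent subobject.
\end{proposition}

\begin{proof}
a) On $R\ot V$ put $e=\la^2\Id-\la\cc_2+\cc_1\cc_2$. Since $\cc_1=-\Id$ there,
\[
M_R=\cc_2\cc_1^2\cc_2=(\la-1)\cc_1\cc_2\cc_1+\la\cc_2^2=\la^3\Id-(\la-1)e .
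\]
Moreover $(\cc_1+\Id)e=\la^2(\cc_1+\Id)=0$ and $(\cc_2+\Id)e=\cc_1\cc_2(\cc_1+\Id)=0$ on $R\ot V$. Thus $\cc_1=\cc_2=-\Id$, and so $M_R=\Id$, on the image of $e$.

b) By a), $(\cc^2-\Id)(\cc^2-\la^3\Id)(\mathfrak b\ot V)=0$. The left hand side equals $(\la-1)(\la^2-\la^3)(\cc+\Id)(\mathfrak b\ot V)$, and Lemma \ref{le:leg} applies.

c) If $Y\subseteq R$ is transparent, then $(\la^3-1)\Id=(\la-1)e$ on $Y\ot V$. So $\cc_2=-\Id$ on $Y\ot V$. Apply Lemma \ref{le:leg} to the vectors $(\psi\ot V)(y)$, with $\psi\in V^*$ and $y\in Y$.
\end{proof}

\section{Primitively generated bialgebras}

We now determine the subalgebra generated by the primitive elements. No cocommutativity is assumed in this section.

\begin{definition}
If $\chr K=2$, we denote by $E$ the ordinary bialgebra $K[x]/(x^2+x)$, with $x$ primitive.
\end{definition}

The bialgebra $E$ is infinitesimally $\la$-cocommutative for every $\la$. It is the example attributed to Masuoka in \cite[Example 4.4]{AMS}.

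\begin{theorem}\label{te:rigid}
Let $A$ be a braided bialgebra such that $V=P(A)$ is of Hecke-type of mark $\la\neq0,1$. Then the subalgebra generated by $V$ is isomorphic, as a braided bialgebra, to $B(V)$ or to $E$. Moreover, the surjection $S(V)\to B(V)$ is bijective in degrees less than $\ell$.
\end{theorem}

\begin{proof}
Put $S_{(2)}=S(V)$. For $n\geq2$ let $X_n$ be the space of primitive elements of degree $n$ in $S_{(n)}$, and put $S_{(n+1)}=S_{(n)}/(X_n)$. These are graded braided bialgebras, and $S_{(n+1)}$ has no nonzero primitive elements in degrees $2,\dots,n$. Their direct limit is therefore $B(V)$.

In $S_{(n)}$ we have $\nabla\cc=\la\nabla$ on $V\ot V$, hence $\nabla\cc=\la^n\nabla$ on $X_n\ot V$. By \eqref{eq:prim}, $(\Id+\cc)(\cc-\la^n\Id)=0$ on $X_n\ot V$. The components in $X_n\ot V$ and in $V\ot X_n$ give
\[
M_{X_n}=\la^n\Id,\qquad(1-\la^n)\cc_{X_n,V}=0 .
\]
So $X_n=0$ unless $\la^n=1$, and $X_n$ is always transparent. This proves the last assertion.

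Assume that $\cc\neq-\Id$. By \eqref{eq:prim}, the multiplication of $A$ restricts to a morphism $R\to V$, which is zero by Proposition \ref{pr:R}. As $R$ contains the image of $\cc-\la\Id$, the canonical map $T(V)\to A$ factors through $S_{(2)}$. If it factors through $S_{(n)}$, it restricts to a morphism $X_n\to P(A)=V$, which is zero by Proposition \ref{pr:hom}. By induction it factors through $B(V)$. The resulting map is injective, since it is injective on $P(B(V))=V$.

Assume now that $\cc=-\Id$, so that $B(V)=K\oplus V$. The multiplication of $A$ is a morphism $V\ot V\to V$, which means that $uv\ot w=-u\ot vw$ for all $u,v,w\in V$. If it is zero, we are done. If $vw\neq0$, this identity shows that $vw\in Kw$, and that $0\neq uv\in Ku$ for all $u\neq0$. The first of these conclusions, applied to the nonzero product $uv$, gives $uv\in Kv$. Hence $\dim V=1$, and $V=Kx$ with $x^2=x$. The identity now reads $x\ot x=-x\ot x$. So $\chr K=2$ and the subalgebra is $E$.
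\end{proof}

\section{Braided divided powers}

Here we study the graded bialgebras that can occur as $\gr A$. Put
\[
\Gamma^n=\{x\in V^{\ot n}\mid\cc_i(x)=\la x\text{ for }1\leq i<n\},\qquad\Gamma=\bigoplus\nolimits_n\Gamma^n .
\]
See \cite{Sk} for closely related algebras with arbitrary mark. By coassociativity, a graded subcoalgebra of $\Sh(V)$ lies in $\Gamma$ if and only if its component of degree two does. Thus a connected $A$ with $P(A)=V$ is infinitesimally $\la$-cocommutative if and only if $\gr A\subseteq\Gamma$.

\begin{lemma}
$\Gamma$ is a braided subbialgebra of $\Sh(V)$, and in $\Gamma$ we have
\begin{equation}\label{eq:G}
\nabla^{a,b}\Delta^{a,b}=\tbinom{a+b}{a}_\la\Id,\qquad
\cc^{a,b}\Delta^{a,b}=\la^{ab}\Delta^{b,a},\qquad
\nabla^{b,a}\cc^{a,b}=\la^{ab}\nabla^{a,b}.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\Gamma$ is a categorical subcoalgebra. The product $\Gamma\Gamma$ is a graded subcoalgebra whose component of degree two is $\Gamma^2+(\Id+\cc)(V\ot V)=\Gamma^2$. Hence $\Gamma\Gamma\subseteq\Gamma$. The first two formulas hold because a positive braid of length $k$ acts on $\Gamma^{a+b}$ as $\la^k$.

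For the third we work in the Hecke algebra $\mathcal H$ of the symmetric group of degree $a+b$ over $\mathbb Z[q^{\pm1}]$. Let $s_n$ be the sum of the standard basis elements in degree $n$, let $s_{a,b}$ be the sum over the shuffles, and let $t$ be the basis element of the longest $(a,b)$-shuffle. Put $m=s_a\ot s_b$. Then $s_{a,b}m=s_{a+b}$, $tm=(s_b\ot s_a)t$ and $s_{a+b}t=q^{ab}s_{a+b}$. Hence $(s_{b,a}t-q^{ab}s_{a,b})m=0$. The module $\mathcal Hm$ is induced from the character $T_i\mapsto q$ of the parabolic subalgebra. So each $x\in\Gamma^a\ot\Gamma^b$ is the image of $m$ under a module map $\mathcal Hm\to V^{\ot(a+b)}$, where $q$ acts as $\la$. The formula follows.
\end{proof}

\begin{proposition}\label{pr:G}
Let $G$ be a graded braided subbialgebra of $\Gamma$ containing $V$. Then $VG=GV$, and the quotient braided bialgebra $\oG=G/VG$ has the following properties.

a) $\oG$ is transparent, and $\oG^n=0$ unless $\la^n=1$. In particular $G^n=B^n$ for $n<\ell$.

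b) Homogeneous elements $e_i$ lifting a basis of $\oG$ form a basis of the left $B$-module $G$.

c) If $\chr K=0$ and $\ell<\infty$, then $W=\oG^\ell=G^\ell/B^\ell$ is the primitive part of $\oG$, and $\oG$ is the symmetric algebra $S(W)$ of the involutive braiding of $W$.
\end{proposition}

\begin{proof}
The equality $VG=GV$ follows from the third formula in \eqref{eq:G}. This space is a categorical coideal, as $V$ is categorical and consists of primitive elements. Let $\pi:G\to\oG$ be the projection.

a) If $\la^n\neq1$, then $\nabla^{1,n-1}\Delta^{1,n-1}$ is a nonzero scalar, so $G^n=VG^{n-1}$. Let $\la^n=1$, $x\in G^n$, $v\in V$, and put $\rho=(\pi\ot V)\Delta^{n,1}$. Since $\pi$ kills $GV=VG$, we have $\rho(xv)=\pi(x)\ot v$ and $\rho(vx)=\cc(v\ot\pi(x))$. Applying $\rho$ to $\nabla\cc(x\ot v)=xv$ gives $M_{\oG}(\pi(x)\ot v)=\pi(x)\ot v$.

b) The $e_i$ generate $G$ over $B$, by induction on the degree. The map $(G\ot\pi)\Delta$ is left $B$-linear. It sends $e_i$ to $1\ot\pi(e_i)$ plus terms whose second factor has lower degree. Hence the $e_i$ are independent over $B$.

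c) The space $W$ is a subquotient of $V^{\ot\ell}$ and is transparent, so its own braiding is involutive. Since $\binom{m\ell}{\ell}_\la=m$, formulas \eqref{eq:G} show that $P(\oG)=W$ and that $\oG$ is a quotient of $S(W)$. The composite $S^m(W)\to\oG^{m\ell}\to W^{\ot m}$, where the second map is iterated comultiplication, is induced by the symmetrizer. It is injective in characteristic zero.
\end{proof}

When $\ell<\infty$ we put $F=\Gamma^\ell/B^\ell$. By a), this object is transparent.

\section{A Milnor-Moore type theorem for an arbitrary mark}

We can now prove the main result. For its last part we use the following theorem \cite[Theorem 6.1]{Kh}. In characteristic zero, a connected braided bialgebra with $\cc^2=\Id$ and $\cc\Delta=\Delta$ is the enveloping algebra of the generalized Lie algebra of its primitive elements.

\begin{theorem}\label{te:MM}
Let $K$ be any field and let $\la\in K\setminus\{0,1\}$ have order $\ell\leq\infty$. Let $A\not\simeq E$ be a connected, infinitesimally $\la$-cocommutative braided bialgebra, and let $V=P(A)$. Then $V$ is of Hecke-type of mark $\la$, and the following hold.
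\begin{enumerate}
\item The subalgebra generated by $V$ is $B=B(V)$.
\item $VA$ is a two-sided ideal and $H=A/VA$ is a connected braided bialgebra. If $\pi:A\to H$ is the projection, then $A\simeq B\ot H$ as left $B$-modules and
\[
B=\{a\in A\mid(A\ot\pi)\Delta(a)=a\ot1\}.
\]
\item The extension is cocentral:
\[
(\pi\ot A)\Delta=\cc_{A,H}(A\ot\pi)\Delta,\qquad\cc_{A,H}\cc_{H,A}=\Id .
\]
In particular $\cc_H\Delta_H=\Delta_H$ and $\cc_H^2=\Id$.
\item If $\ell=\infty$, then $A=B=S(V)$.
\item If $\ell<\infty$ and $\chr K=0$, then $H=U(\mathfrak g)$ for a generalized Lie algebra $\mathfrak g$, whose underlying object is the subobject $W=(\gr^\ell A)/B^\ell$ of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=\gr A\subseteq\Gamma$. If $\cc=-\Id$ on $V\ot V$ and $\la\neq-1$, then $\Gamma^2=0$ and $A=K\oplus V$. In this case Theorem \ref{te:rigid} gives $A=B=S(V)$ and everything is clear, so we exclude it. If $\cc=-\Id$ and $\la=-1$, then $\chr K\neq2$. Moreover $VG^{n-1}=0$ for $n$ even, so that $\oG^n=G^n\subseteq V^{\ot n}$. Hence Proposition \ref{pr:hom}(b) always applies to the objects $\oG^n$.

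(1) This is Theorem \ref{te:rigid}. The bialgebra $E$ could only arise in the excluded case.

(2) Lift the basis $(e_i)$ of Proposition \ref{pr:G}(b) to $A$, keeping the same notation. We obtain a basis of the left $B$-module $A$ adapted to the coradical filtration. Consequently $A\simeq B\ot H$ and
\begin{equation}\label{eq:strict}
VA\cap A_n=VA_{n-1}.
\end{equation}
The object $H$ is thus filtered by the $H_n=\pi(A_n)$, with $H_n/H_{n-1}=\oG^n$.

Since $VA$ is a right ideal, multiplication induces a morphism $\mu:H\ot V\to H$. Suppose that $\mu\neq0$. Choose $n$ minimal with $\mu(H_n\ot V)\neq0$, and then $m$ minimal with $\mu(H_n\ot V)\subseteq H_m$. We get a nonzero morphism $\oG^n\ot V\to\oG^m$, contrary to Proposition \ref{pr:hom}. Hence $AV\subseteq VA$, and $VA$ is a two-sided ideal. It is also a categorical coideal, so $H$ is a connected braided bialgebra.

The map $(A\ot\pi)\Delta$ is left $B$-linear. It sends $e_i$ to $1\ot\pi(e_i)$ plus terms whose second factor has lower filtration. So an element $\sum b_ie_i$ is coinvariant if and only if $b_i=0$ for all $e_i$ of positive degree.

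(3) Write $\kappa=\cc_{A,H}$ and $\Delta(a)=a_{(1)}\ot a_{(2)}$, and put
\[
\rho=(\pi\ot A)\Delta,\qquad\rho'=\kappa(A\ot\pi)\Delta,\qquad\delta=\rho-\rho',\qquad N=\kappa\,\cc_{H,A}-\Id .
\]
In the braided tensor product algebra $H\ot A$ we have $\kappa(a\ot h)=(1\ot a)(h\ot1)$. Therefore
\[
\kappa\big((a\ot h)(b\ot k)\big)=\kappa(a\ot h)\kappa(b\ot k)+(1\ot a)\,N(h\ot b)\,(k\ot1).
\]
As $\rho$ and $(A\ot\pi)\Delta$ are algebra maps, it follows that
\begin{equation}\label{eq:delta1}
\delta(ab)=\rho(a)\rho(b)-\rho'(a)\rho'(b)-(1\ot a_{(1)})\,N\big(\pi(a_{(2)})\ot b_{(1)}\big)\,(\pi(b_{(2)})\ot1).
\end{equation}
For $v\in V$ we have $\pi(v)=0$, $\rho(v)=\rho'(v)=1\ot v$ and $N(1\ot b)=0$. Hence $\delta(vb)=(1\ot v)\delta(b)$.

Coassociativity gives $(H\ot\Delta)\rho'=(\kappa\ot A)(A\ot\rho')\Delta$ and $(H\ot\Delta)\rho=(\rho\ot A)\Delta$. Substituting $\rho'=\rho-\delta$ on the right of the first equality, we find
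\begin{equation}\label{eq:delta2}
(H\ot\Delta)\delta(a)=\delta(a_{(1)})\ot a_{(2)}+(\kappa\ot A)\big(a_{(1)}\ot\delta(a_{(2)})\big).
\end{equation}

We prove by induction that $\delta(A_n)=0$. This is clear for $n=0$. If $\delta(A_n)=0$, then $\delta(VA_n)=0$. Moreover \eqref{eq:delta2} shows that, for $a\in A_{n+1}^+$, the second tensor factor of $\delta(a)$ is primitive. So $\delta$ induces a morphism
\[
\oG^{n+1}=A_{n+1}/(A_n+VA_n)\longrightarrow H_{n+1}\ot V.
\]
If it were nonzero, it would induce a nonzero morphism $\oG^{n+1}\to\oG^m\ot V$ for some $m$, contrary to Proposition \ref{pr:hom}. Thus $\delta=0$.

Now the last term of \eqref{eq:delta1} vanishes for all $a\in A_n$ and $b\in A_m$. It is the sum of $N(\pi(a)\ot b)$ and of terms involving $N$ on $H_i\ot A_j$ with $i+j<n+m$. By induction, $N=0$.

(4) Here $\oG=K$, so $A=B$. By Theorem \ref{te:rigid}, $B=S(V)$.

(5) By (3) and Kharchenko's theorem, $H=U(P(H))$. We have $H_{\ell-1}=K$ and $P(\oG)=\oG^\ell$. Hence $P(H)=H_\ell^+\simeq\oG^\ell=W$.
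\end{proof}

\begin{remark}
Part (4) is the case $\la\neq1$ of \cite[Theorem 5.5]{AMS}, together with the fact that $E$ is the only counterexample in characteristic two. For $\la=1$ and $\chr K=0$ see \cite[Remark 5.6]{AMS}. The last step in the proof of (3) is a relative form of Schauenburg's observation that cocommutativity forces the braiding of a Hopf algebra to be involutive \cite{Sc}.
\end{remark}

\section{Classification in characteristic zero}

In this section $\chr K=0$ and $\ell<\infty$. By a \emph{bialgebra over $V$} we mean a connected, infinitesimally $\la$-cocommutative braided bialgebra with primitive part $V$. We begin by constructing examples.

\begin{noname}
Let $W$ be a subobject of $F$, let $L$ be its inverse image in $\Gamma^\ell$, and let $\chi:W\to K$ be a morphism. Since $\oD(L)\subseteq B\ot B$, the subalgebra $G_W$ of $\Gamma$ generated by $V$ and $L$ is a graded braided subbialgebra. Its component of degree $\ell$ is $L$. We regard $\chi$ as a linear form on $G_W$, vanishing on $B^\ell$ and in all degrees other than $\ell$. Put $\partial=(G_W\ot\chi)\Delta$, a map of degree $-\ell$, and define
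\[
g_n=(\Id+\ell\partial)^{n/\ell},\qquad a*b=g_n(a)\,b\quad\text{for }b\in G_W^n .
\]
The power is given by the binomial series. This change of product is modelled on the Hopf braces of \cite{AGV}.
\end{noname}

\begin{proposition}\label{pr:exist}
With the product $*$, the braided coalgebra $G_W$ becomes a bialgebra over $V$, denoted $A(W,\chi)$. Its associated graded bialgebra is $G_W$, and for $y,z\in L$ and $v\in V$ its brackets are
\[
[y,v]=\chi(y)v,\qquad[y,z]=\ell\big(\chi(y)z-\chi(z)y\big).
\]
\end{proposition}

\begin{proof}
The form $\chi$ commutes with the braiding and kills $1$ and $(G_W^+)^2$. Hence $\partial$ is a derivation commuting with the braiding. By the second formula in \eqref{eq:G} we also have $\partial=(\chi\ot G_W)\Delta$. So $\Delta\partial=(\partial\ot G_W)\Delta=(G_W\ot\partial)\Delta$. It follows that
\[
g_m(xb)=\sum_k\tbinom{m/\ell}{k}\ell^k\,g_{m-k\ell}(x)\,\partial^k(b),\qquad\Delta g_{i+j}=(g_i\ot g_j)\Delta .
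\]
Let $b$ and $d$ have degrees $n$ and $m$. By the first formula, both $(a*b)*d$ and $a*(b*d)$ are equal to $\sum_k\binom{m/\ell}{k}\ell^kg_{n+m-k\ell}(a)\partial^k(b)d$. The second formula shows that $\Delta$ is multiplicative for $*$. The axioms for the unit, the counit and the braiding are immediate, and $*$ differs from the old product by terms of lower degree.

Finally $y*v=yv+\chi(y)v$, $v*y=vy$ and $y*z=yz+\ell\chi(y)z$. The brackets now follow from the third formula in \eqref{eq:G}.
\end{proof}

For a bialgebra $A$ over $V$, put $C(A)=B+A_\ell$. This is a categorical subcoalgebra, and $C(A)/B$ is the object $W$ of Theorem \ref{te:MM}. We denote by $\bar y$ the class of $y$ in $W$. By \eqref{eq:G}, \eqref{eq:strict} and the inclusion $AV\subseteq VA$,
\[
[A_\ell,V]\subseteq A_\ell\cap VA=VA_{\ell-1}\subseteq B .
\]

\begin{proposition}\label{pr:compare}
Let $A,A'$ be bialgebras over $V$, and let $\phi:C(A)\to C(A')$ be an isomorphism of braided coalgebras which is the identity on $B$. Then there is a morphism $\chi_0:W\to K$ such that
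\[
[y,v]-[\phi(y),v]=\chi_0(\bar y)v\qquad(y\in A_\ell,\ v\in V).
\]
If $\chi_0=0$, then $\phi$ extends to an isomorphism of braided bialgebras $A\to A'$.
\end{proposition}

\begin{proof}
For $y\in A_\ell^+$ we have $\oD(y)\in B\ot B$ and
\[
\oD(yv)=(\Id+\cc)(y\ot v)+\oD(y)\Delta(v),
\]
and there is a similar formula for $\oD(vy)$. So $\oD[y,v]$ is expressed by the braided coalgebra $C(A)$ and the product of $B$. Hence $[y,v]-[\phi(y),v]$ is primitive. It vanishes for $y\in B$, and Proposition \ref{pr:hom}(a) provides $\chi_0$.

Assume that $\chi_0=0$. We may suppose $W\neq0$, since otherwise $A=B=A'$. By the proof of Theorem \ref{te:MM}, $D=BA_\ell$ is a free left $B$-module on $1$ and on lifts of a basis of $W$, and it contains $A_{2\ell-1}$. Thus $\phi$ extends to a left $B$-linear bijection $D\to D'=BA'_\ell$, which commutes with $\Delta$ and with the braidings. As $yv=\nabla\cc(y\ot v)+[y,v]$, it is an isomorphism of $B$-bimodules.

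Let $y,z\in A_\ell^+$. By \eqref{eq:G}, $[y,z]\in A_{2\ell-1}\subseteq D$. Each product occurring in the expansion of $\oD(yz)$ has a factor in $B$. So $\oD[y,z]$ is expressed by the braided coalgebra and bimodule structures of $D$. Hence $\phi[y,z]-[\phi(y),\phi(z)]$ is primitive. It vanishes if $y$ or $z$ lies in $B$, and so it defines a morphism $W\ot W\to V$. By Proposition \ref{pr:hom}(b) it is zero.

Let $U$ be the tensor algebra of the $B$-bimodule $D$, modulo the relations identifying $1\in D$ with the unit and $(\Id-\cc)(y\ot z)$ with $[y,z]\in D$, for $y,z\in A_\ell^+$. The inclusion of $D$ and the map $\phi$ extend to algebra maps $U\to A$ and $U\to A'$. Filter $U$ by giving $V$ degree $1$ and $A_\ell^+$ degree $\ell$. The relations show that $V\gr U$ is a two-sided ideal of $\gr U$, and that $\gr U/V\gr U$ is a quotient of $S(W)$. This quotient maps onto $\oG$, where $G=\gr A$, so it equals $\oG=S(W)$ by Proposition \ref{pr:G}(c). Homogeneous lifts of one of its bases generate $\gr U$ over $B$, and they are mapped to a basis of $G$ over $B$. Therefore $U\simeq A$, and in the same way $U\simeq A'$. The resulting algebra isomorphism $A\to A'$ commutes with $\Delta$, $\varepsilon$ and $\cc$, because it does so on the generating subcoalgebra $C(A)$.
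\end{proof}

\begin{theorem}\label{te:graded}
Let $A$ be a bialgebra over $V$ which is $\mathbb Z/\ell$-graded as a braided bialgebra, with $V$ in degree one. Then $A\simeq A(W,\chi)$, for a pair $(W,\chi)$ which is unique up to an automorphism of $(V,\cc)$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the component of degree zero of $A_\ell^+$. It is categorical and maps isomorphically onto $L=\gr^\ell A$. Moreover $\Lambda\cap B=B^\ell$ and $\oD(\Lambda)\subseteq\bigoplus_{i+j=\ell}B^i\ot B^j$. This identifies the braided coalgebra $C(A)$ with $B+L\subseteq G_W$. Comparing $A$ with $A(W,0)$ by Proposition \ref{pr:compare}, we obtain a morphism $\chi$ with $[y,v]=\chi(\bar y)v$ on $\Lambda\ot V$. Comparing $A$ with $A(W,\chi)$, we obtain $\chi_0=0$, whence the isomorphism.

For uniqueness it is enough to consider an isomorphism $A(W,\chi)\to A(W',\chi')$ which is the identity on $V$. Then $W=W'$, and we may suppose $W\neq0$. Each $y\in L$ is sent to $y+f(\bar y)$, where $f:W\to V$ is a morphism. By Proposition \ref{pr:hom}, $f=0$. Hence $\chi=\chi'$.
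\end{proof}

We now drop the grading and assume that $\ell\geq4$. We also assume that $\cc\neq-\Id$, as otherwise $B=K\oplus V$ is the only bialgebra over $V$.

\begin{definition}
Let $Z$ be the space of linear maps $n:V\to B^2$ such that $\nabla(n\ot V)(\cc-\la\Id)=0$. By Lemma \ref{le:leg}, left multiplication embeds $V$ in $Z$. We put $\Xi(V)=Z/V$.
\end{definition}

\begin{lemma}\label{le:inv}
Let $A$ be a bialgebra over $V$. Put $L=\gr^\ell A$ and
\[
\Lambda=\{y\in A_\ell^+\mid\oD(y)\in\textstyle\bigoplus_{i+j=\ell}B^i\ot B^j\}.
\]

a) $\Lambda$ is categorical, and the sequence $0\to V\to\Lambda\to L\to0$ is exact.

b) For $y\in\Lambda$ there is a unique $n_y\in Z$ such that, for all $v\in V$,
\[
(M_\Lambda-\Id)(y\ot v)\equiv(\la-1)\,n_y(v)\pmod{B^\ell\ot V}.
\]
If $y\in V$, then $n_y$ is left multiplication by $y$. If $y\in B^\ell$, then $n_y=0$.
\end{lemma}

\begin{proof}
a) Only the surjectivity needs proof. For $y\in A_\ell^+$ write $\oD(y)=z_2+\dots+z_\ell$, with $z_k$ of degree $k$ in $B\ot B$. Let $3\leq k<\ell$. By coassociativity, the components of $z_k$ in the spaces $\Gamma^i\ot\Gamma^{k-i}\subseteq V^{\ot k}$, for $0<i<k$, are all the same tensor. This tensor therefore lies in $\Gamma^k=B^k$, and subtracting it from $y$ removes $z_k$. Next, $z_2\in V\ot V=B^2\oplus R$. Its component in $R$ vanishes for $y\in B$, so it defines a morphism $W\to R$. This is zero by Proposition \ref{pr:R}(c). Thus $z_2$ can be removed too.

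b) The object $Q=\Lambda/B^\ell$ contains $V$, and $Q/V=W$ is transparent. So the congruence defines a map $n=n_y:V\to V\ot V$. The last two assertions are clear from \eqref{eq:hecke}. It remains to prove that $n\in Z$.

On $Q\ot V\ot V$ the braid equation gives $\cc_2M_1\cc_2M_1=M_1\cc_2M_1\cc_2$, where $M_1=M_Q\ot V$. Evaluate this on $y\ot V\ot V$, using that $M_1=\cc_1^2$ on $V^{\ot3}$. With $n_1=n\ot V$ we get
\begin{equation}\label{eq:refl}
\cc_2\cc_1^2\cc_2\,n_1=n_1\cc^2+(\la-1)(\cc_1+\Id)\cc_2\,n_1\cc .
\end{equation}
The map $m=(\cc-\la\Id)n$ takes values in $R$. Multiplying \eqref{eq:refl} on the left by $\cc_1-\la\Id$, which commutes with $\cc_2\cc_1^2\cc_2$, gives $M_Rm_1=m_1\cc^2$. Hence $(M_R-\la^2\Id)m_1(\cc+\Id)=0$. The first factor is invertible by Proposition \ref{pr:R}(a), so $m=0$ by Lemma \ref{le:leg}. Thus $n$ takes values in $\Gamma^2=B^2$.

On $B^2\ot V$ we have $\nabla=\Id+\cc_2+\cc_1\cc_2$ and $\cc_2\cc_1^2\cc_2=\la\Id+\la(\la-1)\nabla$. Therefore \eqref{eq:refl} reduces to $\la\nabla n_1=\nabla n_1\cc$, as required.
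\end{proof}

\begin{noname}
To a bialgebra $A$ over $V$ we can now attach three \emph{invariants}. The first is the subobject $W=L/B^\ell$ of $F$. For the second, take the component in $B^1$ of $[y,v]$, for $y\in\Lambda$ and $v\in V$. It vanishes for $y\in V\oplus B^\ell$. By Proposition \ref{pr:hom}(a) it equals $\chi(\bar y)v$ for a morphism $\chi:W\to K$. The third is the linear map
\[
\nu:W\to\Xi(V),\qquad\nu(\bar y)=n_y+V .
\]
\end{noname}

\begin{theorem}\label{te:class}
Let $\chr K=0$ and $4\leq\ell<\infty$. Two bialgebras over $V$ are isomorphic if and only if their invariants $(W,\chi,\nu)$ correspond under an automorphism of $(V,\cc)$. The bialgebra $A(W,\chi)$ has invariants $(W,\chi,0)$.
\end{theorem}

\begin{proof}
The invariants are canonical, so the condition is necessary. For $A(W,\chi)$ we have $\Lambda=V\oplus L$, and the last assertion follows from Proposition \ref{pr:exist}.

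Let $A$ and $A'$ have the same invariants, and let $p:\Lambda\to L\subseteq V^{\ot\ell}$ be the projection. The map $j:\Lambda\to L\oplus Z$, $j(y)=(p(y),n_y)$, is injective. Its image is
\[
\{(x,n)\mid\nu(x+B^\ell)=n+V\},
\]
and the corresponding map $j'$ for $A'$ has the same image. So $\phi=j'^{-1}j:\Lambda\to\Lambda'$ is a bijection, equal to the identity on $\Lambda\cap B=V\oplus B^\ell$. Extend it by the identity of $B$ to $C(A)=B+\Lambda$. It is a coalgebra map, because $\oD(y)$ is determined by $p(y)$.

We check that $\phi$ preserves the braiding. Fix a categorical subspace $X$ of $A$. Let $\tau_Y:Y\ot X\to X\ot Y$ denote either $\cc_{Y,X}$ for all $Y$, or $\cc_{X,Y}^{-1}$ for all $Y$. Put $\mathbf n(y\ot v)=n_y(v)$. Since $p$ is an iterated comultiplication and $\mathbf n$ is built from the braiding,
\[
(X\ot p)\tau_\Lambda=\tau_{V^{\ot\ell}}(p\ot X),\qquad
(X\ot\mathbf n)(\tau_\Lambda\ot V)(\Lambda\ot\tau_V)=\tau_{V\ot V}(\mathbf n\ot X).
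\]
As $\tau_V$ is bijective and $j$ is injective, these formulas determine $\tau_\Lambda$ from $\tau_V$. Taking $X=V$, we see that $\phi$ commutes with $\cc_{\Lambda,V}$ and $\cc_{V,\Lambda}$, and hence with the braidings between $\Lambda$ and $B$. Taking then $X=\Lambda$, we see that it commutes with $\cc_{\Lambda,\Lambda}$.

Now apply Proposition \ref{pr:compare}. Taking components in $B^1$ gives $\chi_0=\chi-\chi'=0$. Hence $A\simeq A'$.
\end{proof}

\begin{corollary}\label{co:list}
If $\chr K=0$, $4\leq\ell<\infty$ and $\Xi(V)=0$, then the bialgebras over $V$ are exactly the $A(W,\chi)$. For each of them, the bracket of $\mathfrak g=W$ is $[y,z]=\ell(\chi(y)z-\chi(z)y)$.
\end{corollary}

\begin{example}\label{ex:GL}
Let $V$ have a basis $x_1,\dots,x_d$, each vector being declared even or odd. The multiparameter braidings of general linear type are given by $\cc(x_i\ot x_i)=\la x_i\ot x_i$ for $x_i$ even, by $\cc(x_i\ot x_i)=-x_i\ot x_i$ for $x_i$ odd, and, for $i<j$ and $q_{ij}\in K^*$, by
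\[
\cc(x_i\ot x_j)=q_{ij}x_j\ot x_i,\qquad\cc(x_j\ot x_i)=\la q_{ij}^{-1}x_i\ot x_j+(\la-1)x_j\ot x_i .
\]
In $S(V)$ the $x_i$ commute up to nonzero scalars, the odd ones have square zero, and the nonzero ordered monomials form a basis. For $\ell\geq4$ this also describes $B$ up to degree three.

The space $Z$ is $\mathbb Z^d$-graded. Let $0\neq n\in Z$ be homogeneous of degree $\mu$. If $\mu$ is the degree of some $x_k$, then $n(x_i)=a_ix_kx_i$, with $a_i=a_j$ whenever $i\neq j$ and $x_kx_ix_j\neq0$. Hence $n\in V$. Otherwise some $\mu_i$ is negative. Then $n(x_j)=0$ for $j\neq i$, and $n(x_i)$ is a nonzero multiple of a quadratic monomial not involving $x_i$. This monomial is annihilated by every $x_j$ with $j\neq i$, and also by $x_i$ if $x_i$ is odd. So the basis consists of one even and two odd vectors. In every other case $\Xi(V)=0$, and Corollary \ref{co:list} applies.
\end{example}

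\begin{example}\label{ex:line}
Let $V=Kx$ and $\cc=\la\Id$. Then $B=K[x]/(x^\ell)$, the algebra $\Gamma$ is commutative, and $F$ is spanned by the class of $y=x^{\ot\ell}$. For $\chi\neq0$ we have $y*x-x*y=\chi(y)x\neq0$ in $A(F,\chi)$. So, for every $\ell\geq2$, this bialgebra is neither primitively generated nor isomorphic to its associated graded bialgebra.
\end{example}

\begin{example}
The grading cannot be omitted from Theorem \ref{te:graded}. Let $\ell=3$, and in Example \ref{ex:GL} take two even vectors and $q_{12}=\la^2$. In $\Sh(V)$ put
\[
r=x_1\ot x_2-\la x_2\ot x_1\in R,\qquad y=x_1^{\ot3},\qquad w=y+r .
\]
For $v\in V$ one checks that $\cc(r\ot v)=v\ot r$, $\cc(v\ot r)=r\ot v$ and $\cc(y\ot v)=v\ot y$. As $F$ is transparent, $B+Kw$ is a categorical subcoalgebra. It generates a braided subbialgebra $A$.

We have $[y,v]=0$. Moreover $\oD[r,v]\in B\ot B$, so $[r,v]\in\Gamma^3$. The induced morphism $Kr\ot V\to F$ is zero by Proposition \ref{pr:hom}, whence $[r,v]\in B^3$. It follows that $A=\sum_mBw^m$. The leading terms $y^m$ form a basis over $B$ of $G_W$, where $W=K\bar y\neq0$. Thus $\gr A=G_W$, and $A$ is a bialgebra over $V$.

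However, the component of degree two of $\oD(w)$ is $r\notin B^2$. This happens for no element of $A(W',\chi)_3^+$, whatever $W'$ and $\chi$ are. So $A$ does not belong to the family, and Lemma \ref{le:inv}(a) fails for $\ell=3$.
\end{example}

\end{document}
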